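\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\renewcommand\phi\varphi
\newcommand\Ll{\mathcal{L}}
\newcommand\Pp{\mathcal{P}}
\newcommand\Ss{\mathcal{S}}
\newcommand\Sing{\mathfrak{S}}
\newcommand\Li{\mathrm{Li}}
\newcommand\sumstar{\sideset{}{^*}\sum}

\begin{document}

\title[Shifted primes for almost all shifts]{Smooth shifted primes, Carmichael numbers and shifted-prime divisors for almost all shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pomerance conjectured that $p-1$ is $y$-smooth as often as a typical integer of its size, and that the number of Carmichael numbers up to $X$ is
\[X^{1-(1+o(1))\log\log\log X/\log\log X}.\]
Adleman, Pomerance and Rumely conjectured that the number of primes with $p-1\mid n$ has maximal order $\exp((\log2+o(1))\log n/\log\log n)$. Using the Generalized Riemann Hypothesis, whose proof was recently announced, we establish versions of all three statements with $p-a$ in place of $p-1$, for almost all shifts $a$ in a suitable range. The Carmichael count holds for almost all $a\le(\log X)^A$, where $A\to\infty$ arbitrarily slowly. The smooth shifted primes up to $x$ obey an asymptotic formula for almost all $a\le x^\beta$, already for $y=(\log x)^B$ with $B>2/\beta$, and in that range the conjectured formula needs a correction factor. The constant $\log 2$ is attained, with $n\le x$, for almost all $a\le\sqrt x$. The case $a=1$ remains open.
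\end{abstract}

\maketitle

\section{Introduction}
For positive integers $a$ and $n$, write $\omega_a^*(n)$ for the number of primes $p>a$ such that $p-a\mid n$. The function $\omega^*=\omega_1^*$ goes back to Prachar \cite{Pra}. It is at most the divisor function $\tau(n)$, and Adleman, Pomerance and Rumely \cite{APR} conjectured that the two have the same maximal order:
\begin{equation}\label{eq:APR}
\max_{n\le x}\omega^*(n)=\exp\left((\log 2+o(1))\frac{\log x}{\log\log x}\right).
\end{equation}
They proved the lower bound with an unspecified positive constant in place of $\log2$. Fan and Pollack \cite{FP} obtained the constant $0.6736\log 2$. Under the Generalized Riemann Hypothesis for Dirichlet $L$-functions (GRH) they obtained $\log G$, where $G=(1+\sqrt5)/2$.

Fan and Pollack also deduced \eqref{eq:APR} from a conjecture on smooth shifted primes. Call an integer \emph{$y$-smooth} if it has no prime factor above $y$. Let $\Psi(x,y)$ count the $y$-smooth integers in $[1,x]$, and put
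\[\pi_a(x,y)=\#\{p:\ a<p\le x+a,\ p-a\text{ is $y$-smooth}\}.\]
The conjecture, due to Pomerance \cite{Pom80}, is that
\begin{equation}\label{eq:Pom}
\pi_1(x,y)\sim\frac{\Psi(x,y)}{\log x}\qquad(x\ge y\to\infty).
\end{equation}
Two further conjectures of Pomerance rest on it. Set
\[\Ll=\Ll(X)=X^{\log\log\log X/\log\log X}.\]
He proved that Euler's function takes no value more than $X/\Ll^{1+o(1)}$ times on $[1,X]$, and that there are at most $X/\Ll^{1+o(1)}$ Carmichael numbers up to $X$. He predicted that both bounds are sharp \cite{Pom80,Pom81}.

There has been much progress in 2026. A preprint of OpenAI \cite{OAI} proves \eqref{eq:Pom} when $\log x/\log y$ is fixed. Kohlmeyer, Kruer, Howe and Huffman \cite{KKHH} gave a formal proof that there are $X^{1-o(1)}$ Carmichael numbers up to $X$. Granville \cite{Gra} gave a second proof, and he reduced Pomerance's sharper prediction to a lower bound for $\pi_1(y^u,y)$ with $u$ of order $\log y/\log\log y$. That lower bound is not known. A proof of GRH has also been announced; see \cite{Liu}. \emph{We use GRH in all three theorems below}, and a reader who prefers may regard them as conditional on it.

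We do not settle any of these conjectures for the shift $a=1$, and we do not improve the constant $\log G$ for that shift. Our purpose is to show that the predicted answers can be proved once the shift is allowed to vary. For Pomerance's problems it need vary very little. We say that a statement holds for \emph{almost all} $a\le H$ if it fails for only $o(H)$ positive integers $a\le H$. Any $o(1)$ in the statement is uniform over the remaining $a$.

The first theorem treats \eqref{eq:Pom} down to $y=(\log x)^{2+\epsilon}$. For $0\le\kappa\le1/2$, define
\[\Sing_a(\kappa)=\prod_{p\nmid a}\left(1+\frac{p^\kappa-1}{(p-1)^2}\right)\prod_{p\mid a}\left(1-\frac{p^\kappa-1}{p-1}\right).\]

\begin{thm}\label{thm:smooth}
Fix $\epsilon>0$. Suppose that
\[(\log x)^{2+\epsilon}\le y\le x\qquad\text{and}\qquad\left(\frac{x}{\Psi(x,y)}\right)^2(\log x)^{10}\le H\le x,\]
and put $\kappa=\log\log x/\log y$. Then, uniformly as $x\to\infty$,
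\begin{equation}\label{eq:smooth}
\frac1H\sum_{a\le H}\left|\frac{\pi_a(x,y)\log x}{\Psi(x,y)}-\Sing_a(\kappa)\right|=o(1).
\end{equation}
If $\kappa\to0$, then $\Sing_a(\kappa)$ may be replaced by $1$, so that the analogue of \eqref{eq:Pom} holds for almost all $a\le H$. If $\kappa$ is bounded away from $0$, that analogue fails for a positive proportion of the odd $a\le H$.
\end{thm}

For example, one may take $H=x^\beta$ with $0<\beta\le1$ whenever $y\ge(\log x)^B$ and $B>2/\beta$. Since $\Sing_1(\kappa)>1$ for $\kappa>0$, the theorem suggests that \eqref{eq:Pom} itself needs the factor $\Sing_1(1/B)$ when $y=(\log x)^B$.

Following Korselt's criterion, call a composite squarefree $n$ an \emph{$a$-Carmichael number} if $p-a\mid n-a$ for each prime $p\mid n$. Let $C_a(X)$ count those up to $X$. Let $N_a(X)$ be the largest number of squarefree $n\le X$ sharing one nonzero value of $\prod_{p\mid n}(p-a)$. For $a=1$ these are the Carmichael count and the largest multiplicity of Euler's function on squarefree integers. Our main result finds Pomerance's exponent for both, with shifts that are tiny compared with $X$.

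\begin{thm}\label{thm:carm}
Let $A=A(X)\le\log\log\log X$ be bounded below by a positive constant. For almost all $a\le(\log X)^A$, both $C_a(X)$ and $N_a(X)$ lie between
\[X/\Ll^{1+2/A+o(1)}\qquad\text{and}\qquad X/\Ll^{1+o(1)}.\]
In particular, if $A\to\infty$, however slowly, then for almost all $a\le(\log X)^A$ both are
\[X^{1-(1+o(1))\log\log\log X/\log\log X}.\]
\end{thm}

Finally we return to \eqref{eq:APR}. Write $\mathsf h(t)=-t\log t-(1-t)\log(1-t)$.

\begin{thm}\label{thm:omega}
Fix $0<\beta\le1/2$. Let $c(\beta)=(1+\beta)\log G$ if $\beta\le G^{-2}$, and $c(\beta)=\mathsf h(\beta)$ otherwise. For almost all $a\le x^\beta$,
\[\max_{n\le x}\omega_a^*(n)\ge\exp\left((c(\beta)+o(1))\frac{\log x}{\log\log x}\right).\]
In particular, the analogue of \eqref{eq:APR} holds for almost all $a\le\sqrt x$.
\end{thm}

The proofs combine several known ideas. The variance estimate behind Theorem \ref{thm:smooth} follows the work of Kaczorowski, Perelli and Pintz \cite{KPP} on Goldbach numbers in short intervals. Local factors of the same nature as $\Sing_a(\kappa)$ occur in the work of Lagarias and Soundararajan \cite{LS}. In Theorem \ref{thm:carm}, the lower bounds use Erd\H{o}s's constructions \cite{Erd35,Erd56} and Granville's auxiliary primes \cite{Gra}, and the upper bounds adapt \cite{Pom80,Pom81}. Theorem \ref{thm:omega} joins Prachar's pigeonhole argument, optimized as in \cite{FP}, to Tur\'an's bound for the variance of primes in progressions \cite{Tur}.

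Throughout, $p$ and $r$ denote primes and $e(\theta)=e^{2\pi i\theta}$. A star on a sum restricts it to reduced residue classes, and $c_q$ is Ramanujan's sum. For a character $\chi$ modulo $q$ and $t\ge2$, GRH gives \cite[Theorem 13.7]{MV}
\begin{equation}\label{eq:GRH}
\begin{aligned}
\sum_{p\le t}\chi(p)&=1_{\chi=\chi_0}\Li(t)+O(\sqrt t\log qt),\\
\sum_{n\le t}\Lambda(n)\chi(n)&=1_{\chi=\chi_0}t+O(\sqrt t\,(\log qt)^2).
\end{aligned}
\end{equation}

\section{An overview of Erd\H{o}s's argument}\label{sec:overview}
We begin with the construction of popular values, which shows how many smooth shifted primes we need. Let $X$ be large and $\ell=\log\log X$. Let $B\le\log\ell$ be bounded below by a positive constant, and put
\begin{equation}\label{eq:params}
y=\frac{\log X}{\ell^8},\quad u=\frac{B\ell}{\log\ell},\quad x=y^u,\quad\delta=\frac1\ell,\quad m=\left\lfloor\frac{(1-2\delta)\log X}{\log 3x}\right\rfloor.
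\end{equation}
Then $\log x\sim B\ell^2/\log\ell$ and $\log x\le\ell^2$. In particular $\log X=x^{o(1)}$. By \cite{CEP},
\begin{equation}\label{eq:CEP}
\Psi(x,y)=xu^{-(1+o(1))u}=x\exp(-(1+o(1))B\ell).
\end{equation}
Suppose that a shift $a\le\sqrt x$ satisfies
\begin{equation}\label{eq:good}
\pi_a(x,y)\ge\frac{\Psi(x,y)}{2\log x}.
\end{equation}
Let $\Pp$ be the set of primes above $\sqrt x$ counted by $\pi_a(x,y)$, and let $P=\#\Pp$. Then $P=x^{1-o(1)}$. Since $m\le\log X$, we have
\[\log(P/m)\ge\log 3x-(1+o(1))(B+1)\ell.\]
Multiplying by $m$ and using $\delta\log X=o(\log\Ll)$ gives
\begin{equation}\label{eq:entropy}
(P/m)^m\ge X/\Ll^{1+1/B+o(1)}.
\end{equation}

There are at least $(P/m)^m$ products $n$ of $m$ distinct primes of $\Pp$, and each is at most $X$. For each of them, $\prod_{p\mid n}(p-a)$ is a $y$-smooth number up to $X$. There are at most $(2\log X)^y=\Ll^{o(1)}$ such numbers. Hence \eqref{eq:good} implies
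\begin{equation}\label{eq:Nlower}
N_a(X)\ge X/\Ll^{1+1/B+o(1)}.
\end{equation}

By \eqref{eq:CEP}, the density of the smooth numbers used here is only a power of $1/\log X$. Theorem \ref{thm:smooth} needs a number of shifts that is polynomial in the reciprocal of this density, so a power of $\log X$ shifts will be enough.

\section{Averaging over the shift: Proof of Theorem \ref{thm:smooth}}
In this section $x,y,H$ are as in Theorem \ref{thm:smooth}. Write $L=\log x$ and $N=\lfloor2x\rfloor$. Let $\Ss$ be the set of $y$-smooth integers in $[1,x]$, and let $\Psi=\#\Ss$. Rounding $H$ down, we may assume that it is an integer. Put
\[Q=H^{1/2},\qquad R=H^{1/4},\qquad\text{so that}\qquad xL^5/\Psi\ll Q\le\sqrt x.\]

We need four facts about smooth numbers. Since $\Psi(x,L^B)=x^{1-1/B+o(1)}$ for fixed $B>1$, there is an $\eta=\eta(\epsilon)>0$ with $\Psi\ge x^{1/2+2\eta}$. The saddle point $\alpha(x,y)$ equals $1-\kappa+o(1)$ by \cite[Theorem 2]{HT}, and so exceeds $1/2$. Therefore
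\begin{align}
\Psi(x/d,y)&\ll d^{-1/2}\Psi&&\text{uniformly for }d\ge1,\label{eq:F1}\\
\Psi(x/d,y)&=(d^{\kappa-1}+o(1))\Psi&&\text{for each fixed }d.\label{eq:F2}
\end{align}
Here \eqref{eq:F1} follows from the bound $\Psi(x/d,y)\ll d^{-\alpha}\Psi$ of \cite[Th\'eor\`eme 2.4]{BT}. The relation \eqref{eq:F2} follows from \cite[Theorem 3]{HT} when $\log x/\log y\to\infty$, and from Dickman's theorem when this ratio is bounded. Finally, under GRH,
\begin{equation}\label{eq:F3}
\sum_{n\in\Ss,\ n\le t}\chi(n)\ll x^{1/2+\eta}\qquad(t\le x,\ \chi\ne\chi_0\text{ modulo }q\le x).
\end{equation}
This is Perron's formula applied to the bound
\[\prod_{p\le y}(1-\chi(p)p^{-s})^{-1}\ll_\nu(q|s|)^\nu\qquad(\operatorname{Re}s\ge1/2+\nu,\ \nu>0)\]
of \cite[\S5]{LS}.

We write $\mathfrak g(\chi)$ for the Gauss sum. Thus $|\mathfrak g(\chi)|\le\sqrt q$, $\mathfrak g(\chi_0)=\mu(q)$, and
\begin{equation}\label{eq:gauss}
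e(bn/q)=\frac1{\phi(q)}\sum_{\chi\bmod q}\mathfrak g(\bar\chi)\chi(bn)\qquad\text{when }(bn,q)=1.
\end{equation}
Put $S(\theta)=\sum_{n\le N}\Lambda(n)e(n\theta)$ and $U(\theta)=\sum_{n\le N}e(n\theta)$. The next lemma is essentially in \cite{KPP}, and we include its proof.

\begin{lem}\label{lem:arc}
If $q\le Q$ and $(b,q)=1$, then
\[\int_{|\lambda|\le2/(qQ)}\left|S\Big(\frac bq+\lambda\Big)-\frac{\mu(q)}{\phi(q)}U(\lambda)\right|^2d\lambda\ll\frac{xL^4}{Q}.\]
\end{lem}

\begin{proof}
Let $h=qQ/4$, so that $1\le h\le x/4$. For $\chi$ modulo $q$, put
\[E(t)=\sum_{1\le n\le\min(t,N)}(\Lambda(n)\chi(n)-1_{\chi=\chi_0}).\]
We claim that
\begin{equation}\label{eq:selberg}
\int_{-\infty}^\infty|E(t+h)-E(t)|^2\,dt\ll hxL^4.
\end{equation}
By \eqref{eq:GRH} we have $E(t)\ll\sqrt xL^2$, which handles $t\le2h$ and $t\ge N-h$. For $2\le t\le N$, the explicit formula gives
\[E(t)=-\sum_{|\gamma|\le x}\frac{t^\rho}{\rho}+O(L^2),\]
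where $\rho=\frac12+i\gamma$ runs over the zeros of the primitive $L$-function attached to $\chi$. The error term contributes $O(xL^4)$ to \eqref{eq:selberg}. Each unit interval contains $O(L)$ of the ordinates $\gamma$. Inserting a smooth majorant in $\log w$ and expanding the square, we get
\[\int_V^{3V}\Big|\sum_\rho z_\rho w^{i\gamma}\Big|^2\frac{dw}w\ll L\sum_\rho|z_\rho|^2\]
for arbitrary coefficients $z_\rho$.

Now consider $V\le t\le2V$ with $2h\le V\le N$. For $|\gamma|\le V/h$, write $((t+h)^\rho-t^\rho)/\rho=\int_t^{t+h}w^{\rho-1}dw$. By Cauchy--Schwarz these zeros contribute $\ll h^2L\cdot(V/h)L=hVL^2$. For the other zeros we treat $t^\rho$ and $(t+h)^\rho$ separately, and they contribute
\[\ll V^2L\sum_{|\gamma|>V/h}\gamma^{-2}\ll hVL^2.\]
Summing over dyadic $V$ proves \eqref{eq:selberg}.

Gallagher's lemma \cite[Lemma 1]{Gal} states that
\[\int_{|\lambda|\le1/(2h)}\Big|\sum_nz_ne(n\lambda)\Big|^2d\lambda\ll h^{-2}\int_{-\infty}^{\infty}\Big|\sum_{t<n\le t+h}z_n\Big|^2dt.\]
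The terms with $(n,q)>1$ contribute $O(L^2)$ to $S$. To the others we apply \eqref{eq:gauss}, Minkowski's inequality, Gallagher's lemma and \eqref{eq:selberg}. The integral in the lemma is then $\ll qh^{-2}\cdot hxL^4+L^4\ll xL^4/Q$.
\end{proof}

We first replace $\Lambda$ by the approximation
\[\Lambda_R(n)=\sum_{q\le R}\frac{\mu(q)}{\phi(q)}c_q(n).\]
Define
\[W(\theta)=\sum_{n\le N}(\Lambda(n)-\Lambda_R(n))e(n\theta)=S(\theta)-\sum_{q'\le R}\frac{\mu(q')}{\phi(q')}\sumstar_{b'\bmod q'}U\Big(\theta-\frac{b'}{q'}\Big).\]
Divide $\mathbb R/\mathbb Z$ into the $H$ arcs $I_j=[j/H,(j+1)/H)$. We claim that for every $j$,
\begin{equation}\label{eq:local}
\int_{I_j}|W(\theta)|^2\,d\theta\ll\frac{xL^4}Q.
\end{equation}
By Dirichlet's theorem and the equality $H=Q^2$, there is a reduced fraction $b/q$ with $q\le Q$ such that all of $I_j$ lies within $2/(qQ)$ of $b/q$. Since $R\le Q/4$, any other reduced fraction $b'/q'$ with $q'\le R$ is at distance at least $1/(2qq')$ from $I_j$. As $U(\lambda)\ll\|\lambda\|^{-1}$, these other fractions contribute
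\[\ll\sum_{q'\le R}\frac{qq'+q'\log2q'}{\phi(q')}\ll QRL\]
to $W$ on $I_j$. Thus, for $\theta=b/q+\lambda\in I_j$,
\[W(\theta)=\Big(S(\theta)-\frac{\mu(q)}{\phi(q)}U(\lambda)\Big)+1_{q>R}\frac{\mu(q)}{\phi(q)}U(\lambda)+O(QRL).\]
Lemma \ref{lem:arc} covers the first term. By Parseval, the square of the second has integral $\ll xL^2/R^2=xL^2/Q$. The square of the third has integral $\ll QL^2\le xL^2/Q$ over $I_j$. This proves \eqref{eq:local}.

Let $F(\theta)=\sum_{n\in\Ss}e(n\theta)$, and for $a\le H$ set
\[T(a)=\sum_{n\in\Ss}\Lambda(n+a),\qquad T_R(a)=\sum_{n\in\Ss}\Lambda_R(n+a).\]
Then $T(a)-T_R(a)=\int_0^1W(\theta)\overline{F(\theta)}e(-a\theta)\,d\theta$. We sum the squared moduli of these integrals with the weights $1-|a|/(2H)$, over $|a|\le 2H$. The resulting Fej\'er kernel is $\ll H/(1+H^2\|\theta-\theta'\|^2)$. Hence
\[\sum_{a\le H}|T(a)-T_R(a)|^2\ll H\sum_j\Big(\int_{I_j}|WF|\Big)^2\le H\sum_j\int_{I_j}|W|^2\int_{I_j}|F|^2.\]
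By \eqref{eq:local} and Parseval,
\begin{equation}\label{eq:variance}
\sum_{a\le H}|T(a)-T_R(a)|^2\ll\frac{H\Psi xL^4}Q\ll\frac{H\Psi^2}L.
\end{equation}

Next we evaluate
\[T_R(a)=\sum_{q\le R}\frac{\mu(q)}{\phi(q)}\sumstar_{b\bmod q}e(ab/q)F(b/q).\]
Let $q$ be squarefree. Sort the $n\in\Ss$ by $d=(n,q)$ and apply \eqref{eq:gauss} modulo $q/d$. This gives
\[F(b/q)=\sum_{\substack{d\mid q\\d\in\Ss}}\frac1{\phi(q/d)}\sum_{\chi\bmod q/d}\mathfrak g(\bar\chi)\chi(b)\sum_{n\in\Ss,\ n\le x/d}\chi(n).\]
Let $F^\flat(b/q)$ be the part coming from nonprincipal characters. By Cauchy--Schwarz in $d$, orthogonality in $b$, and \eqref{eq:F3},
\[\sumstar_{b\bmod q}|F^\flat(b/q)|^2\ll q\tau(q)^2x^{1+2\eta}.\]
The large sieve inequality, in its dual form, now gives
\begin{equation}\label{eq:flat}
\sum_{a\le H}\Big|\sum_{q\le R}\frac{\mu(q)}{\phi(q)}\sumstar_{b\bmod q}e(ab/q)F^\flat(b/q)\Big|^2\ll(H+R^2)x^{1+3\eta}=o(H\Psi^2).
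\end{equation}

The principal characters contribute the mean of $F(b/q)$ over the reduced classes $b$. This mean is $w(q)\Psi/\phi(q)$, where
\[w(q)=\frac1\Psi\sum_{n\in\Ss}c_q(n)=\sum_{\substack{d\mid q\\d\in\Ss}}\mu(q/d)\,d\,\frac{\Psi(x/d,y)}\Psi.\]
Put $w_\kappa(q)=\prod_{p\mid q}(p^\kappa-1)\le\sqrt q$. By \eqref{eq:F1} we have $w(q)\ll\tau(q)\sqrt q$. By \eqref{eq:F2} we have $w(q)=w_\kappa(q)+o(1)$ for each fixed squarefree $q$. Comparing Euler products shows that
\begin{equation}\label{eq:series}
\Sing_a(\kappa)=\sum_{q\ge1}\frac{\mu(q)c_q(a)}{\phi(q)^2}w_\kappa(q).
\end{equation}
Moreover $\sum_{a\le H}|c_q(a)|\le\sum_{a\le H}(a,q)\le H\tau(q)$. It follows that
\[\frac1H\sum_{a\le H}\Big|\sum_{q\le R}\frac{\mu(q)c_q(a)}{\phi(q)^2}w(q)-\Sing_a(\kappa)\Big|\le\sum_{q\ge1}\frac{\mu(q)^2\tau(q)}{\phi(q)^2}\big|1_{q\le R}w(q)-w_\kappa(q)\big|,\]
and the right side is $o(1)$ by dominated convergence. Together with \eqref{eq:variance} and \eqref{eq:flat}, this yields
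\begin{equation}\label{eq:T}
\sum_{a\le H}|T(a)-\Sing_a(\kappa)\Psi|=o(H\Psi).
\end{equation}

It remains to remove the weight $\Lambda$. Proper prime powers contribute $O(\sqrt xL)=o(\Psi)$ to $T(a)$. By \eqref{eq:F1}, only $O(\Psi/L^2)$ elements of $\Ss$ are below $x/L^4$, and for the others $\log(n+a)\sim L$. Thus $L\pi_a(x,y)=(1+o(1))T(a)+o(\Psi)$, uniformly in $a$. Since $\Sing_a(\kappa)\ll1$, \eqref{eq:smooth} follows from \eqref{eq:T}.

The last two assertions of the theorem come from \eqref{eq:series}. The mean of $|\Sing_a(\kappa)-1|$ over $a\le H$ is at most $\sum_{q>1}\mu(q)^2\tau(q)w_\kappa(q)/\phi(q)^2$, which tends to $0$ with $\kappa$. On the other hand, for squarefree $q>2$ the function $c_q$ has mean zero on the odd integers. So the mean of $\Sing_a(\kappa)$ over odd $a\le H$ is $2^\kappa+o(1)$. As $\Sing_a(\kappa)$ is bounded, it exceeds $(1+2^\kappa)/2$ for a positive proportion of these $a$ when $\kappa$ is bounded away from $0$. \qed

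\section{Refining Erd\H{o}s's argument: Proof of Theorem \ref{thm:carm}}
Let $H=(\log X)^A$ and fix $0<\eta<1/2$. We use the notation of \S\ref{sec:overview} with $B=(1-\eta)A/2$. By \eqref{eq:CEP}, for large $X$,
\[(x/\Psi(x,y))^2(\log x)^{10}\le H\le\sqrt x.\]
Also $\log\log x/\log y\to0$. Theorem \ref{thm:smooth} therefore shows that \eqref{eq:good}, and with it \eqref{eq:Nlower}, holds for almost all $a\le H$. We fix such an $a$ and prove the same lower bound for $C_a(X)$. The lower bounds of the theorem then follow on letting $\eta$ tend to $0$ slowly.

We want many products of primes of $\Pp$ that are congruent to $a$ modulo every $p-a$. The obstruction comes from characters that are biased on $\Pp$. As in \cite{Gra}, we neutralize them with a few extra primes. Put
\[k=\lceil10\log x\rceil,\qquad D=x^y(3x)^k.\]
From \eqref{eq:params} we have $\log D\ll\ell^{-6}\log X$ and $\delta^2m\gg\ell^{-4}\log X$. Hence
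\begin{equation}\label{eq:sizes}
\log D=o(\delta^2m)\qquad\text{and}\qquad k\le\delta m.
\end{equation}
By \eqref{eq:GRH}, a nonprincipal character of modulus at most $D^2$ has sum $O(x^{2/3})$ over the primes up to any $t\le3x$.

Let $\mathcal X$ be the set of primitive nonprincipal characters $\chi$ of conductor at most $D$ for which $|\sum_{p\in\Pp}\chi(p)|\ge P/2$, and let $K=\#\mathcal X$. For suitable $z_\chi$ of modulus $1$, Cauchy--Schwarz gives
\[\frac{K^2P^2}4\le P\sum_{p\le2x}\Big|\sum_{\chi\in\mathcal X}z_\chi\chi(p)\Big|^2\le P\big(K\pi(2x)+O(K^2x^{2/3})\big).\]
As $P=x^{1-o(1)}$, we conclude that $K\le x$.

Choose primes $q_1,\dots,q_k$ independently and uniformly from $(2x,3x]$. For $\chi\in\mathcal X$, the mean square of $|1+\chi(q_j)|/2$ is at most $1/2+o(1)$, so its mean is at most $3/4$. Also $x(3/4)^k=o(1)$. Hence, with probability $1-o(1)$,
\begin{equation}\label{eq:aux}
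\sum_{\chi\in\mathcal X}\prod_{j=1}^k\frac{|1+\chi(q_j)|}2\le\frac14.
\end{equation}
With probability $1-o(1)$ we also have $q_i\ne q_j$ and $q_i-a\ne q_j$ for all $i\ne j$. Fix a choice with these properties.

Let $M$ be the least common multiple of the numbers $p-a$ for $p\in\Pp$ and $q_j-a$ for $j\le k$. Then $M\le D$. All of these primes exceed $a$, so $(a,M)=1$. No $q_j$ divides $M$, because $p-a<q_j$, while $q_i-a$ is less than $2q_j$ and different from $q_j$. A prime of $\Pp$ exceeds $\sqrt x>y$, so it can divide $M$ only by dividing some $q_j-a$. This happens for at most $2k$ primes. Remove them from $\Pp$, leaving a set $\Pp'$ of size $P'\sim P$.

Form a random squarefree integer $n$ by independent choices. Each prime of $\Pp'$ is a factor with probability $\varrho=m/P'\le1/2$, and each $q_j$ is a factor with probability $1/2$. Consider a nonprincipal character modulo $M$, induced by the primitive character $\chi$. It agrees with $\chi$ at $n$, and
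\[\mathbb E[\chi(n)]=\prod_{p\in\Pp'}(1-\varrho+\varrho\chi(p))\prod_{j=1}^k\frac{1+\chi(q_j)}2.\]
For $|z|=1$ we have
\[|1-\varrho+\varrho z|^2=1-2\varrho(1-\varrho)(1-\operatorname{Re}z)\le e^{-\varrho(1-\operatorname{Re}z)}.\]
If $\chi\notin\mathcal X$, then $\sum_{p\in\Pp'}(1-\operatorname{Re}\chi(p))\ge P'-P/2-2k\ge P'/3$, and so $|\mathbb E[\chi(n)]|\le e^{-m/6}$. For $\chi\in\mathcal X$ we use \eqref{eq:aux}. Orthogonality and \eqref{eq:sizes} give
\[\mathbb P(n\equiv a\bmod M)\ge\frac1{\phi(M)}\Big(1-\frac14-De^{-m/6}\Big)\ge\frac1{2D}.\]

Let $\nu$ be the number of primes of $\Pp'$ that divide $n$. By Chernoff's inequality and \eqref{eq:sizes},
\[\mathbb P(|\nu-m|>\delta m)\le2e^{-\delta^2m/3}\le\frac1{4D}.\]
So with probability at least $1/(4D)$ we have both $n\equiv a\bmod M$ and $|\nu-m|\le\delta m$. Every such $n$ is an $a$-Carmichael number, and $n\le(3x)^{(1+2\delta)m}\le X$. Each occurs with probability at most $\varrho^{(1-\delta)m}$. Therefore, by \eqref{eq:entropy},
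\[C_a(X)\ge\frac{(P'/m)^{(1-\delta)m}}{4D}\ge X/\Ll^{1+1/B+o(1)}.\]

We turn to the upper bounds. They hold for every $a\le H$ and do not need GRH. Put $\sigma=1-(1-\eta)(\log\ell)/\ell$, so that $X^\sigma=X/\Ll^{1-\eta}$. We claim that
\begin{equation}\label{eq:rankin}
\prod_{p:\ p-a\mid v}(1+p^{-\sigma})=\Ll^{o(1)}\qquad\text{uniformly for }1\le|v|\le X^{\ell^3}.
\end{equation}
The primes $p\le H$ satisfy
\[\sum_{p\le H}p^{-\sigma}\le H^{1-\sigma}\sum_{p\le H}\frac1p\le\exp(O((\log\ell)^2))=(\log X)^{o(1)}.\]
For $p>H$ we have $0<p-a<p$. So the sum of $p^{-\sigma}$ over the remaining primes in \eqref{eq:rankin} is at most
\[\sum_{d\mid v}d^{-\sigma}\le\exp\Big(O\Big(\sum_{r\mid v}r^{-\sigma}\Big)\Big).\]
Now $v$ has at most $z=2\ell^3\log X$ prime factors, and hence
\[\sum_{r\mid v}r^{-\sigma}\le z^{1-\sigma}\Big(1+\sum_{r\le z}\frac1r\Big)=\ell^{1-\eta+o(1)}.\]
Thus the logarithm of the product in \eqref{eq:rankin} is at most $(\log X)^{o(1)}$, which proves the claim.

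For $n\le X$, the number $v=\prod_{p\mid n}(p-a)$ satisfies $|v|\le XH^{2\log X}\le X^{\ell^3}$. Weighting each $n$ by $(X/n)^\sigma\ge1$ and using \eqref{eq:rankin}, we obtain $N_a(X)\le X/\Ll^{1-\eta+o(1)}$.

Now let $n\in(X/\Ll,X]$ be an $a$-Carmichael number. Suppose first that $n=pj$ with $p>\Ll$. Then $j>1$, and $aj\equiv n\equiv a\bmod(p-a)$. As $(a,p-a)=1$, this forces $j\equiv1\bmod(p-a)$. The number of such $n$ is at most
\[\sum_{p>\Ll}\frac X{p(p-a)}\ll\frac X\Ll.\]
Any other $n$ has a squarefree divisor $d\in(X/\Ll^2,X/\Ll]$. Let $v(d)$ be the least common multiple of the numbers $|p-a|$ for $p\mid d$. It is nonzero, since $p=a$ would force $n=p$. The congruences $n\equiv0\bmod d$ and $n\equiv a\bmod v(d)$ are compatible only if $(d,v(d))\mid a$. So they have at most $1+XH/(dv(d))$ solutions $n\le X$. Separating the $d$ with $v(d)>\Ll$ from the rest and using \eqref{eq:rankin}, we find
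\[\sum_d\frac1{dv(d)}\le\frac{\log X}\Ll+\sum_{v\le\Ll}\frac1v\Big(\frac X{\Ll^2}\Big)^{\sigma-1}\prod_{p-a\mid v}(1+p^{-\sigma})\le\Ll^{-1+\eta+o(1)}.\]
Since $H=\Ll^{o(1)}$, this gives $C_a(X)\le X/\Ll^{1-\eta+o(1)}$. As $\eta$ is arbitrary, the proof is complete. \qed

\section{Prachar's argument with a variable shift: Proof of Theorem \ref{thm:omega}}
Write $L=\log x$ and $H=x^\beta$, and put
\[\varrho=\max(\beta,G^{-2}),\qquad t=\frac{1+\beta}{1+\varrho}\le1.\]
Then $t\varrho-\beta=1-t$. Since $1-G^{-2}=G^{-1}$, we have $\mathsf h(G^{-2})=(1+G^{-2})\log G$. Hence $t\,\mathsf h(\varrho)=c(\beta)$ in both cases of the theorem.

Fix a small $\eta>0$. Let $k$ be a product of $J=\lfloor(1-\eta)tL/\log L\rfloor$ distinct primes from $(L,3L]$. Let $\mathcal D$ be the set of divisors of $k$ with exactly $\lfloor\varrho J\rfloor$ prime factors. By Stirling's formula,
\[\#\mathcal D=\exp\left(((1-\eta)c(\beta)+o(1))\frac L{\log L}\right).\]
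Put $M=\lfloor x^{1-t+3\eta t/4}\rfloor$. We have $k=x^{(1-\eta)t+o(1)}$, and $d=x^{(1-\eta)t\varrho+o(1)}$ for $d\in\mathcal D$. As $\varrho\le1/2$, it follows that
\begin{equation}\label{eq:M}
kM\le x\qquad\text{and}\qquad1+\frac dH+\frac Hd\le Mx^{-\eta t/5}.
\end{equation}

For $d\in\mathcal D$, orthogonality and \eqref{eq:GRH} give Tur\'an's estimate
\[\sumstar_{b\bmod d}\Big|\pi(dM;d,b)-\frac{\Li(dM)}{\phi(d)}\Big|^2\ll dML^2.\]
Here $\Li(dM)/\phi(d)\ge M/(2L)$. Call a reduced class modulo $d$ \emph{poor} if it contains fewer than $M/(4L)$ primes up to $dM$. There are $O(dL^4/M)$ poor classes. By \eqref{eq:M} they contain $O((H+d)L^4/M)=o(H)$ of the integers $a\le H$, uniformly in $d$. Also $\sum_{r\mid k}1/r=o(1)$. Therefore almost every $a\le H$ is coprime to $k$ and lies in a poor class for at most half of the $d\in\mathcal D$.

Fix such an $a$, and a modulus $d\in\mathcal D$ for which its class is not poor. At most $1+H/d$ primes of that class are less than or equal to $a$. Hence $a+dm$ is prime for at least $M/(5L)$ values of $m\in[1,M]$. Summing over $d$, we find one $m\le M$ for which $a+dm$ is prime for at least $\#\mathcal D/(10L)$ values of $d$. For $n=km\le x$ this gives $\omega_a^*(n)\ge\#\mathcal D/(10L)$. The lower bound follows on letting $\eta$ tend to $0$ slowly. For $\beta=1/2$ we have $c(\beta)=\log 2$, and the matching upper bound follows from $\omega_a^*\le\tau$. \qed

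\section{Concluding remarks}
Theorem \ref{thm:omega} passes the constant $\log G$ for every $\beta>0$. There is a concrete obstacle to doing so for $a=1$. Let $\omega(d)$ be the number of distinct prime factors of $d$, and let $\mathcal E$ be the set of primes with
\[\omega(p-1)>\frac{\log p}{2\log\log p}.\]
At most $z(\log\log z+O(1))^j/j!$ integers up to $z$ have $j$ or more distinct prime factors. So $\mathcal E$ has at most $z^{1/2+o(1)}$ elements up to $z$, which is the size of the error terms in \eqref{eq:GRH} up to a factor $z^{o(1)}$. We claim that for $n\le x$, the primes outside $\mathcal E$ contribute at most $\exp((\log G+o(1))L/\log L)$ to $\omega^*(n)$, where $L=\log x$.

To see this, put $L'=L/(\log L)^3$ and $A_r=\log r/\log L'$. If $d=p-1>e^{L'}$ and $p\notin\mathcal E$, then $2\omega(d)\le1+\log d/\log L'$. The contribution in question is therefore at most
\[e^{L'}+\sum_{d\mid n}G^{1+\log d/\log L'-2\omega(d)}=e^{L'}+G\prod_{r^v\parallel n}\Big(1+G^{-2}\sum_{i=1}^vG^{iA_r}\Big).\]
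If $r\ge L'$, then $G^{-A_r}+G^{-2}\le1$, and induction on $v$ bounds the factor at $r$ by $G^{vA_r}$. If $r<L'$, that factor is at most $2L\,G^{vA_r}$. The product is thus at most $(2L)^{L'}G^{L/\log L'}$, which proves the claim. Any improvement of the constant $\log G$ must therefore produce infinitely many primes in the thin set $\mathcal E$.

Over $\mathbb F_q[T]$ with $q$ large, thin sets of this kind are accessible, and one can approach \eqref{eq:APR} with the shift $1$. Let $\omega^*(N)$ count the monic irreducible $P$ with $P-1\mid N$. Fix $1/2<\theta<1$ and a prime power
\[q>4^{1/(1-\theta)}\Big(\frac1{1-\theta}-\frac12\Big)^2e^2.\]
Sawin \cite[Theorem 1.2]{Saw} proved that there is a $\delta>0$ such that, for monic squarefree $D$ of degree at most $\theta n$,
\[\sum_{\substack{f\text{ monic},\ \deg f=n\\f\equiv1\bmod D}}\Lambda(f)=\frac{q^n}{\phi(D)}+O\big(q^{(1-\delta)(n-\deg D)}\big).\]
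For large $s$, put $j=\lfloor q^s/(4s)\rfloor$ and $n=\lceil js/\theta\rceil$. Let $K$ be a product of $2j$ distinct monic irreducibles of degree $s$, and let $D$ be a product of $j$ of them.

If a proper power $P^i$ occurs in the sum, then $\deg P<\deg D$ and $P$ is an $i$th root of unity modulo $D$. For each $i$ there are at most $\min(i^j,q^{n/i})=e^{o(n)}$ such $P$, so these terms are negligible. Hence $DM+1$ is irreducible for a proportion at least $1/(2n)$ of the monic $M$ of degree $n-js$. Averaging over $D$, we find an $M$ with $\omega^*(KM)\ge\binom{2j}j/(2n)$. For $N=KM$ this reads
\[\omega^*(N)\ge\exp\left(\Big(\frac{2\theta}{1+\theta}\log2+o(1)\Big)\frac{\deg N}{\log_q\deg N}\right).\]
As $q\to\infty$ we may let $\theta\to1$, and the constant tends to $\log2$.

\end{document}
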